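\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rest}{\,\llcorner\,}

\begin{document}

\title{Lorentzian varifolds without boundary and global motions of relativistic membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global weak solutions of the timelike minimal surface equation in Minkowski spacetime, in all dimensions $2\le h\le N$, starting from an arbitrary integral cycle with any compatible distribution of energy and momentum. They are stationary lorentzian varifolds in the sense of Bellettini, Novaga and Orlandi, who obtained such solutions for strings. They carry an orientation without boundary, whose time slices are integral cycles. We prove that they agree with the classical solution in every backward light cone in which an embedded one exists. We also show that this uniqueness property fails for stationary rectifiable varifolds of multiplicity one, which answers a question of the same authors.
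\end{abstract}

\section{Introduction}

An $h$-dimensional timelike submanifold $\Sigma$ of the Minkowski spacetime $\R^{1+N}$ is called minimal if its lorentzian mean curvature vanishes:
\begin{equation}\label{eq:min}
H_\Sigma=0.
\end{equation}
Its time slices describe a relativistic string if $h=2$, and a relativistic membrane if $h\ge3$. The Cauchy problem for \eqref{eq:min} can be solved for short times \cite{Mi}. It can be solved for all times near a plane \cite{Br,Li,AAI}, and for some special large data \cite{WW}. Compact initial surfaces, however, may become singular \cite{NT,Wo}, and a weak notion of solution is needed to continue their motion.

Bellettini, Novaga and Orlandi \cite{BNO} introduced stationary lorentzian varifolds for this purpose. They proved that every closed relativistic string defines such a varifold for all times, and that the same is true of the uniform limits of strings, the subrelativistic strings of \cite{Bre2,BHNO}; see \cite[Theorems 9.6 and 9.10]{BNO}. Their construction rests on d'Alembert's formula, and so it is confined to $h=2$. In their introduction they also left open whether a stationary rectifiable varifold of multiplicity one, which agrees with a smooth solution for a short time, must agree with it as long as that solution exists.

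Other approaches to \eqref{eq:min} are available for $h\ge3$. The hyperbolic Ginzburg--Landau approximation converges as long as there is a smooth solution \cite{Je}, while beyond that time the result of \cite{BNO0} depends on assumptions on the limit. For graphs, the augmented systems of Brenier \cite{Bre1} and Duan \cite{Du} have a convex entropy and are well posed locally in time. For $h\ge3$ we know of no global existence theorem for arbitrary data in a class which singles out the classical solution.

\smallskip
Our main result, Theorem \ref{th:exist}, is that \emph{for all $2\le h\le N$, every subrelativistic initial state is attained by a global stationary lorentzian $h$-varifold, which has an orientation without boundary whose time slices are integral cycles}. A state consists of a locally integral $(h-1)$-cycle, an energy measure and a momentum measure. It is subrelativistic if these satisfy the pointwise inequality \eqref{eq:sub}, which is also necessary for existence. For strings this is the usual subrelativistic condition, and the varifolds of \cite{BNO} belong to our class (Example \ref{ex:strings}). No regularity, symmetry or smallness of the data is required.

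The condition on the boundary is what gives this statement its content. Without it, one could turn the initial energy into null particles and let them move on straight lines. With it, \emph{the varifold coincides with the classical solution in every backward light cone in which an embedded one exists}, and a stability estimate holds there (Theorem \ref{th:unique}). Multiplicity one cannot replace this condition: \emph{the answer to the question of \cite{BNO} is negative} (Example \ref{ex:break}).

One conclusion of \cite{BNO} is not extended. The strings considered there give weakly rectifiable varifolds. We prove that our cycles sweep out a rectifiable set, but we do not exclude that part of the energy leaves this set and becomes diffuse after a singularity. We also make no claim of uniqueness after singularities.

\smallskip
The difficulty in the existence proof is that classical solutions cannot be used as approximations, since they have no common lifespan. Moreover, we have to preserve at the same time the local conservation laws and the nonconvex constraint of integrality. We regard the admissible states as a closed subset of a negative Sobolev space, and at each time step we move with the flux of the nearest admissible state. This is the extremal, or proximal, aiming of control theory \cite{KS,CLSW}. The new point is Proposition \ref{pr:orth}: a nearest state is a critical point of an anisotropic area functional, and one particular first variation of that functional says exactly that the flux is tangent to the constraint. A different variational scheme, for convex energies and a relaxed form of the equations, is developed in \cite{ELS}.

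Coupling a varifold with a current goes back to the generalized surfaces of L.~C.~Young and to Ilmanen's enhanced motions \cite{Il}. The closest model for our notion of solution, and for the uniqueness proof, is the work of Jerrard and Smets \cite{JS} on the binormal curvature flow. The estimate is an instance of the relative entropy method \cite{Da,BDS}, and is related to the weighted energy estimates of \cite{Je}. The mechanism in Example \ref{ex:break} is the classical breaking of a string, which is familiar in physics; see for instance \cite{IR}.

\smallskip
The paper is arranged as follows. Section \ref{sec:not} fixes the notation. In Section \ref{sec:var} we define closed stationary varifolds and their states, characterize the admissible states (Lemma \ref{le:states}), and prove a compactness result (Proposition \ref{pr:comp}). Section \ref{sec:exist} contains the existence theorem, and Section \ref{sec:unique} the uniqueness theorem. In Section \ref{sec:ex} we return to strings. The Appendix lists the facts on currents that we use.

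\section{Notation}\label{sec:not}

Throughout, $2\le h\le N$ and $k:=h-1$. Points of $\R^{1+N}$ are written $z=(t,x)$, and $e_0$ is the unit vector of the time axis. The lorentzian product, of signature $(-,+,\dots,+)$, is denoted by $(\cdot,\cdot)$, also on multivectors. A dot and $|\cdot|$ denote the euclidean product and norm. We use the euclidean product to identify $k$-vectors and $k$-covectors of $\R^N$. Contraction is defined by $\langle\iota_y\omega,\xi\rangle=\langle\omega,y\wedge\xi\rangle$. Balls $B_R(x_0)\subset\R^N$ are open, and $B_R:=B_R(0)$.

Let $\beta\in\Lambda_k\R^N$ be simple. For $y\in\R^N$ we write $y^\top$ and $y^\perp$ for the components of $y$ tangent and orthogonal to the plane of $\beta$, so that $|\iota_y\beta|=|y^\top||\beta|$. We write $\dv_\beta$ for the divergence along that plane. If $\beta=0$, we set $y^\top=0$, $y^\perp=y$ and $\dv_\beta=0$. The derivative of a vector field $v$ in the direction $w$ is $Dv\,w$.

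An integral cycle is a locally integral current without boundary \cite{Fe}, and $\|S\|$ is the mass measure of a current $S$. For a measure $\nu$ we write $\nu(f):=\int f\,d\nu$.

\section{The set $G$ and closed stationary varifolds}\label{sec:var}

Consider the compact set
\[
G:=\big\{(w,\beta)\in\R^N\times\Lambda_k\R^N:\ \beta\text{ simple},\ \iota_w\beta=0,\ |w|^2+|\beta|^2=1\big\}.
\]
With $(w,\beta)\in G$ we associate the $h$-vector $\xi=\xi(w,\beta)$ and the linear map $Q=Q(w,\beta)$ of $\R^{1+N}$ given by
\[
\xi:=(e_0+w)\wedge\beta,\qquad Qy:=-(e_0+w,y)\,(e_0+w)+|\beta|^2y_x^\top ,
\]
where $y_x$ is the spatial part of $y$. Both depend continuously on $(w,\beta)$.

If $\beta\neq0$, then $\xi$ orients a timelike $h$-plane with normal velocity $w$, and every oriented timelike $h$-plane arises exactly once in this way. The lorentzian area $\sqrt{-(\xi,\xi)}$ equals $|\beta|^2$. If $P$ is the lorentzian projection onto the plane, then $Q=|\beta|^2P=P/P^0_0$. These points are dense in $G$, and the remaining points, where $\beta=0$, represent null directions.

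Thus $Q(G)$ is the compactified grassmannian $\overline{B_{h,N+1}}$ of \cite{BNO}. A lorentzian $h$-varifold, as defined there, is a positive Radon measure $V$ on $\R^{1+N}\times Q(G)$. It is stationary if $\int\tr(Q\,dY)\,dV=0$ for all vector fields $Y$ of class $C^1_c$.

\begin{Definition}[\bf Closed stationary varifolds]
Let $W$ be a positive Radon measure on $\R^{1+N}\times G$. We denote by $V_W$ its image under $(z,w,\beta)\mapsto(z,Q(w,\beta))$, and by $J_W$ the $h$-current
\[
J_W(\Omega):=\int\langle\Omega(z),\xi(w,\beta)\rangle\,dW .
\]
We call $W$ a closed stationary varifold if $V_W$ is stationary and $\partial J_W=0$.
\end{Definition}

Let $\Sigma$ be a smooth oriented timelike submanifold, with time slices $\Sigma_t$ and Gauss map $(w_\Sigma,\beta_\Sigma):\Sigma\to G$. We let $W_\Sigma$ be the lift, through the Gauss map, of the energy measure
\begin{equation}\label{eq:WS}
dt\otimes|\beta_\Sigma|^{-1}\mathcal H^k\rest\Sigma_t .
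\end{equation}
Then $V_{W_\Sigma}$ is the multiplicity one varifold of $\Sigma$, and $J_{W_\Sigma}$ is integration over $\Sigma$. Away from the boundary of $\Sigma$, the measure $W_\Sigma$ is therefore closed and stationary precisely when \eqref{eq:min} holds.

\subsection{Time slices}

Let $\nu$ be a positive Radon measure on $\R^N\times G$. Its \emph{state} is the triple $U(\nu)=(\rho,p,S)$ of the projections onto $\R^N$ of $\nu$, $w\nu$ and $\beta\nu$. Here $\rho$ is the energy, $p$ is the momentum, and $S$ is regarded as a $k$-current. Note that $|p|\le\rho$ and $\|S\|\le\rho$.

A \emph{test triple} $\Psi=(a,v,\omega)$ consists of a function, a vector field and a $k$-form on $\R^N$, all of class $C^1$. We define on $\R^N\times G$
\begin{equation}\label{eq:lf}
\begin{aligned}
\ell_\Psi&:=a-v\cdot w-\langle\omega,\beta\rangle,\\
f_\Psi&:=w\cdot\nabla a-w\cdot Dv\,w+|\beta|^2\dv_\beta v-\langle d\omega,w\wedge\beta\rangle .
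\end{aligned}
\end{equation}
The number $\nu(\ell_\Psi)$ depends only on the state $U$ of $\nu$, and we denote it by $\langle U,\Psi\rangle$. If $\Psi$ depends also on $t$, we put $Y:=ae_0+v$ and regard $\omega$ as a form on spacetime. The definitions of $Q$ and $\xi$ then give
\begin{equation}\label{eq:g}
g_\Psi:=\ell_{\partial_t\Psi}+f_\Psi=\tr(Q\,dY)-\langle d\omega,\xi\rangle .
\end{equation}

\begin{Lemma}[\bf Evolution of the state]\label{le:slices}
A measure $W$ is a closed stationary varifold if and only if $W=dt\otimes W_t$, where $(W_t)_{t\in\R}$ is a measurable family with locally bounded masses, whose states $U_t=(\rho_t,p_t,S_t)$ satisfy $\partial S_t=0$ and
\begin{equation}\label{eq:evol}
\langle U_t,\Psi\rangle-\langle U_0,\Psi\rangle=\int_0^tW_r(f_\Psi)\,dr
\end{equation}
for all $t$ and all compactly supported test triples $\Psi$. In this case $W$ determines $U_t$ for every $t$, and for time dependent triples of class $C^1_c$ we have
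\begin{equation}\label{eq:evolt}
\langle U_t,\Psi(t)\rangle-\langle U_0,\Psi(0)\rangle=\int_0^tW_r(g_\Psi)\,dr .
\end{equation}
Moreover
\begin{equation}\label{eq:cone}
\rho_t\big(B_{R-|t|}(x_0)\big)\le\rho_0\big(B_R(x_0)\big),\qquad |t|<R .
\end{equation}
\end{Lemma}

\begin{proof}
Let $W$ be closed and stationary. By \eqref{eq:g},
\[
\int(\phi'\ell_\Psi+\phi f_\Psi)\,dW=0,\qquad\phi=\phi(t)\in C^1_c(\R).
\]
For $\Psi=(a,0,0)$ this says that the derivative of the time marginal of $aW$ is a Radon measure. That marginal is therefore a locally bounded function, and $W=dt\otimes W_t$ with locally bounded masses.

Using a countable dense family of triples, we find a null set of times outside which every function $t\mapsto W_t(\ell_\Psi)$ agrees with a primitive of $W_t(f_\Psi)$. At an exceptional time we redefine $W_t$ as a weak limit of slices at nonexceptional times tending to $t$. This gives \eqref{eq:evol} for all $t$. In particular $U_t$ is weakly continuous, and hence is determined by $W$.

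For a $(k-1)$-form $\alpha$ on $\R^N$, possibly depending on $t$, we have
\begin{equation}\label{eq:alpha}
\langle d(dt\wedge\alpha),\xi\rangle=-\langle d\alpha,\beta\rangle .
\end{equation}
Thus $\partial S_t=0$ for almost every $t$, and by continuity for every $t$.

Conversely, \eqref{eq:evol} gives \eqref{eq:evolt} for products $\phi(t)\Psi(x)$, and then in general by density. Every $k$-form on spacetime can be written as $\omega+dt\wedge\alpha$. Hence \eqref{eq:g}, \eqref{eq:evolt} and \eqref{eq:alpha} show that $W$ is closed and stationary.

Finally, let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. The functions
\begin{equation}\label{eq:phin}
\phi_n(t,x):=\zeta\Big(n\big(R-t-\sqrt{|x-x_0|^2+n^{-2}}\,\big)\Big)
\end{equation}
satisfy $\partial_t\phi_n\le-|\nabla\phi_n|$. They vanish outside the cone $\{|x-x_0|<R-t\}$ and converge to $1$ inside it. For $\Psi=(\phi_n,0,0)$ we have $g_\Psi\le0$, which gives \eqref{eq:cone} for $t\ge0$. The case $t\le0$ follows by the time reversal $(t,w,\beta)\mapsto(-t,-w,\beta)$.
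\end{proof}

From now on the slices $W_t$ are always chosen as in Lemma \ref{le:slices}.

\begin{Definition}[\bf Generalized membranes]
A generalized membrane is a closed stationary varifold such that $S_t$ is an integral cycle for every $t\in\R$.
\end{Definition}

\subsection{Subrelativistic states}

\begin{Definition}[\bf Subrelativistic states]
Let $\rho$ be a positive Radon measure on $\R^N$, $p$ an $\R^N$-valued Radon measure, and $S$ an integral $k$-cycle. We call $(\rho,p,S)$ subrelativistic if $p=\bar w\rho$ and $S=\bar\beta\rho$, where
\begin{equation}\label{eq:sub}
|\bar w|^2+|\bar\beta|^2+2\,|\iota_{\bar w}\bar\beta|\le1\qquad\rho\text{-a.e.}
\end{equation}
\end{Definition}

\begin{Remark}
Let $S$ be any integral cycle, and let $w$ be a Borel normal velocity with $|w|<1$, such that $\rho:=(1-|w|^2)^{-1/2}\|S\|$ is locally finite. Then $(\rho,w\rho,S)$ satisfies \eqref{eq:sub} with equality. This includes all classical data, and also, for instance, polyhedra at rest. For $h=2$, condition \eqref{eq:sub} reads $|\bar w\pm\bar\beta|\le1$, which corresponds to the condition $|\gamma_t\pm\gamma_u|\le1$ of \cite[Definition 9.7]{BNO}.
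\end{Remark}

We call a measure $\nu$ on $\R^N\times G$ \emph{reduced} if there is a bounded Borel field $\hat w$ on $\R^N$ such that $w=\hat w(x)$ for $\nu$-almost every $(x,w,\beta)$ with $\beta\ne0$.

\begin{Lemma}[\bf Characterization of states]\label{le:states}
Let $S$ be an integral cycle. Then $(\rho,p,S)$ is the state of some measure $\nu$ if and only if it is subrelativistic. In this case $\nu$ can be chosen reduced.
\end{Lemma}

\begin{proof}
Since $S$ is rectifiable, its density $\bar\beta$ is simple $\rho$-almost everywhere. If we decompose $\bar w$ with respect to $\bar\beta$, the left hand side of \eqref{eq:sub} becomes
\[
r^2:=|\bar w^\perp|^2+\big(|\bar w^\top|+|\bar\beta|\big)^2 .
\]

Suppose that the triple is the state of $\nu=\rho\otimes\nu_x$, so that $(\bar w,\bar\beta)(x)$ is the barycenter of the probability measure $\nu_x$. If $\bar\beta=0$, clearly $r\le1$, so we assume $\bar\beta\neq0$. For $|v|\le1$ consider the seminorm
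\[
\psi_v(b):=\big((1-|v|^2)|b|^2+|\iota_vb|^2\big)^{1/2},\qquad b\in\Lambda_k\R^N .
\]
For simple $b$ it equals $|b|\,(1-|v^\perp|^2)^{1/2}$. Hence $v\cdot w+\psi_v(\beta)\le1$ on $G$, by the Cauchy--Schwarz inequality. Jensen's inequality gives $v\cdot\bar w+\psi_v(\bar\beta)\le1$. Given $\sigma\in[0,\pi/2]$, choose $v^\perp$ of length $\cos\sigma$ in the direction of $\bar w^\perp$, and $v^\top$ of length $\sin\sigma$ in the direction of $\bar w^\top$. If one of these two vectors vanishes, any normal, respectively tangent, direction will do. We obtain
\[
|\bar w^\perp|\cos\sigma+\big(|\bar w^\top|+|\bar\beta|\big)\sin\sigma\le1 ,
\]
and maximizing in $\sigma$ gives $r\le1$.

Conversely, suppose $r\le1$. Put $\lambda:=|\bar\beta|/(|\bar w^\top|+|\bar\beta|)$, with $\lambda:=0$ if $\bar\beta=0$. The pair $(\lambda\bar w^\perp,\bar\beta)$ has length $\lambda r$, and $w':=\bar w-\lambda\bar w^\perp$ has length $(1-\lambda)r\le1-\lambda r$. Let $n:=w'/|w'|$, or a fixed unit vector if $w'=0$. Let $\nu_x$ have mass $\lambda r$ at $(\lambda\bar w^\perp,\bar\beta)/(\lambda r)$, an atom that we omit if $\lambda=0$, and masses $\frac12(1-\lambda r\pm|w'|)$ at $(\pm n,0)$. Then $\nu_x$ is a probability measure on $G$ with barycenter $(\bar w,\bar\beta)$. It depends measurably on $x$, and $\rho\otimes\nu_x$ is reduced.
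\end{proof}

The proof shows that a subrelativistic state is that of an integer multiplicity surface moving in the normal direction, together with null particles.

\subsection{Compactness}

\begin{Proposition}[\bf Limits of approximate solutions]\label{pr:comp}
Let $(W^j_t)_{t\in\R}$, $j\in\mathbb N$, be measurable families of positive Radon measures on $\R^N\times G$. Suppose that all the currents $S^j_t$ are integral cycles, and that $\sup_j\sup_{|t|\le R}\rho^j_t(B_R)<\infty$ for every $R$. Suppose also that there is a triple $U_0$ such that
\[
\lim_{j\to\infty}\Big(W^j_t(\ell_\Psi)-\int_0^tW^j_r(f_\Psi)\,dr\Big)=\langle U_0,\Psi\rangle
\]
for all $t$ and all smooth compactly supported $\Psi$. Then a subsequence of $dt\otimes W^j_t$ converges weakly to a generalized membrane with state $U_0$ at time $0$.
\end{Proposition}

\begin{proof}
By the mass bounds, a subsequence converges to a measure $dt\otimes W_t$ with locally bounded masses. Along this subsequence we have, for every $t$,
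\[
W^j_t(\ell_\Psi)\to\langle U_0,\Psi\rangle+\int_0^tW_r(f_\Psi)\,dr=:\langle U_t,\Psi\rangle .
\]
Dominated convergence shows that $U(W_t)=U_t$ for almost every $t$. For each fixed $t$, any weak limit point of $W^j_t$ has state $U_t$, and its current is an integral cycle by (A1) of the Appendix. We use these limit points to redefine $W_t$ at the exceptional times. Then \eqref{eq:evol} holds for smooth triples, hence for $C^1$ triples, and Lemma \ref{le:slices} applies.
\end{proof}

\section{Global existence}\label{sec:exist}

\subsection{Nearest admissible states}

We first work on a torus $\T=\R^N/L\mathbb Z^N$, where Lemma \ref{le:states} holds with the same proof. Fix an integer $m>1+N/2$. Let $H$ be the Hilbert space of test triples on $\T$ of Sobolev class $H^m$, which embeds compactly in $C^1$. Let $H'$ be its dual, with norm $\|\cdot\|$.

A finite positive measure $\nu$ on $\T\times G$ defines two elements of $H'$: its state $U(\nu)$, and its \emph{flux} $F(\nu):\Psi\mapsto\nu(f_\Psi)$. Writing $\mathbf 1:=(1,0,0)\in H$, we have
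\begin{equation}\label{eq:bounds}
\langle U(\nu),\mathbf 1\rangle=\nu(\T\times G),\qquad\langle F(\nu),\mathbf 1\rangle=0,\qquad\|F(\nu)\|\le C\,\nu(\T\times G).
\end{equation}
Let $\K\subset H'$ be the set of subrelativistic states. By \eqref{eq:bounds}, a bounded sequence in $\K$ comes from measures of bounded mass. These have a weakly convergent subsequence, whose states converge in the norm of $H'$ because the embedding is compact. By (A1) the limit belongs to $\K$. Hence every point of $H'$ has at least one nearest point in $\K$.

\begin{Proposition}[\bf The flux is tangent to $\K$]\label{pr:orth}
Let $Z\in H'$, let $U\in\K$ be a nearest point to $Z$, and let $\nu$ be a reduced measure with state $U$. Then $F(\nu)$ is orthogonal to $U-Z$ in $H'$.
\end{Proposition}

\begin{proof}
Let $\Psi=(a,v,\omega)\in H$ be the Riesz representative of $U-Z$. We have to show that $\nu(f_\Psi)=0$. The minimality of $U=(\rho,p,S)$ means that
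\begin{equation}\label{eq:prox}
2\langle U'-U,\Psi\rangle+\|U'-U\|^2\ge0,\qquad U'\in\K .
\end{equation}

\emph{Step 1: adding null particles.} If $|w|=1$ and $s>0$, the measure $\nu+s\delta_{(x,w,0)}$ has the same current as $\nu$. Inserting its state in \eqref{eq:prox} and letting $s\to0$, we get $a(x)-v(x)\cdot w\ge0$. Hence
\begin{equation}\label{eq:va}
|v|\le a\qquad\text{on }\T .
\end{equation}
In particular $v$, $\nabla a$ and $Dv$ vanish at every point where $a=0$.

\smallskip
The next two variations have the following form. Let $(y_s,q_s,b_s)$ be Borel maps from $\T\times G$ to $\T\times\R^N\times\Lambda_k\R^N$, equal to $(x,w,\beta)$ for $s=0$, with bounded first and second derivatives in $s$. Suppose that $b_s$ is simple and $\iota_{q_s}b_s=0$. Put $\lambda_s:=(|q_s|^2+|b_s|^2)^{1/2}$, and let $\nu_s$ be the image of $\lambda_s\nu$ under $(y_s,q_s/\lambda_s,b_s/\lambda_s)$. Then
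\[
\langle U(\nu_s),\Psi\rangle=\int\big(a(y_s)\lambda_s-v(y_s)\cdot q_s-\langle\omega(y_s),b_s\rangle\big)\,d\nu .
\]
The same formula holds for any triple in $H\subset C^1$, so $\|U(\nu_s)-U\|=O(|s|)$. If the current of $\nu_s$ is an integral cycle for small $|s|$, it follows from \eqref{eq:prox} that the derivative of $\langle U(\nu_s),\Psi\rangle$ at $s=0$ vanishes.

\smallskip
\emph{Step 2: changing the velocity.} Take $y_s=x$, $b_s=\beta$ and $q_s=w+s(aw-v^\perp)$, where $\perp$ refers to $\beta$. The current does not change, and the derivative equals $\int|aw-v^\perp|^2\,d\nu$. Therefore
\begin{equation}\label{eq:aw}
aw=v^\perp\qquad\nu\text{-a.e.}
\end{equation}

\emph{Step 3: moving the cycle.} Let $X$ be a $C^1$ vector field on $\T$, and put $A_s:={\rm Id}+sDX$. Take
\[
y_s=x+sX(x),\qquad q_s=(A_s^{T})^{-1}w,\qquad b_s=(\Lambda_kA_s)\beta .
\]
Then $\iota_{q_s}b_s=0$. For small $|s|$ the current of $\nu_s$ is the image of $S$ under a $C^1$ diffeomorphism, so it is an integral cycle. At $s=0$ we have
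\[
\dot q_s=-DX^Tw,\qquad\dot\lambda_s=|\beta|^2\dv_\beta X-w\cdot DX\,w .
\]
By Cartan's formula and $\partial S=0$, the derivative of $\int\langle\omega(y_s),b_s\rangle\,d\nu$ is $S(\iota_Xd\omega)$. We conclude that $\int I(X)\,d\nu=0$, where
\begin{equation}\label{eq:I}
\begin{aligned}
I(X):={}&X\cdot\nabla a+a\big(|\beta|^2\dv_\beta X-w\cdot DX\,w\big)\\
&-w\cdot Dv\,X+w\cdot DX\,v-\langle d\omega,X\wedge\beta\rangle .
\end{aligned}
\end{equation}

\emph{Step 4: the field $v/a$.} On the open set $\{a>0\}$ let $X:=v/a$, so that $a\,DX\,y=Dv\,y-(y\cdot\nabla a)X$ for all $y$. The three terms of \eqref{eq:I} which contain derivatives of $X$ become
\begin{align*}
a\dv_\beta X&=\dv_\beta v-X^\top\cdot\nabla a,\\
a\,w\cdot DX\,w&=w\cdot Dv\,w-(w\cdot X)\,w\cdot\nabla a,\\
w\cdot DX\,v&=w\cdot Dv\,X-(w\cdot X)\,X\cdot\nabla a .
\end{align*}
Hence
\begin{align*}
I(X)={}&\big[X-|\beta|^2X^\top-(w\cdot X)(X-w)\big]\cdot\nabla a\\
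&-w\cdot Dv\,w+|\beta|^2\dv_\beta v-\langle d\omega,X\wedge\beta\rangle .
\end{align*}
By \eqref{eq:aw}, $\nu$-almost everywhere we have $X=w+X^\top$, and so $w\cdot X=|w|^2$ and $X\wedge\beta=w\wedge\beta$. The vector in square brackets is then $w+(1-|\beta|^2-|w|^2)X^\top=w$. Comparing with \eqref{eq:lf}, we find
\begin{equation}\label{eq:If}
I(v/a)=f_\Psi\qquad\nu\text{-a.e. on }\{a>0\}.
\end{equation}

\emph{Step 5: the zeros of $a$.} Let $u$ be a smooth vector field on $\T$. For $0<\eps\le1$ we apply Step 3 to
\[
X_\eps:=\frac{v+\eps u}{a+\eps}.
\]
By \eqref{eq:va}, both $X_\eps$ and $(a+\eps)DX_\eps=Dv+\eps Du-X_\eps\otimes\nabla a$ are bounded uniformly in $\eps$. In \eqref{eq:I} the derivatives of $X$ are multiplied by $a$ or by $v$, so $I(X_\eps)$ is uniformly bounded as well. On $\{a>0\}$ it converges pointwise to $I(v/a)$. On $\{a=0\}$ it equals $-\langle d\omega,u\wedge\beta\rangle$, by Step 1. Dominated convergence and \eqref{eq:If} give
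\[
\int_{\{a>0\}}f_\Psi\,d\nu-\int_{\{a=0\}}\langle d\omega,u\wedge\beta\rangle\,d\nu=0 .
\]
By approximation in $L^1(\rho)$, this holds for every bounded Borel field $u$. Choose $u=\hat w$, the field in the definition of a reduced measure. Then $u\wedge\beta=w\wedge\beta$ holds $\nu$-almost everywhere. On $\{a=0\}$ we have $f_\Psi=-\langle d\omega,w\wedge\beta\rangle$, again by Step 1. Thus $\nu(f_\Psi)=0$.
\end{proof}

\subsection{Construction of the solution}

\begin{Proposition}[\bf Periodic data]\label{pr:per}
Every $U_0\in\K$, regarded as a periodic state on $\R^N$, is the state at time $0$ of a generalized membrane.
\end{Proposition}

\begin{proof}
Fix $\delta\in(0,1]$ and put $Z_0:=U_0$. Given $Z_j\in H'$, choose a nearest point $U^j\in\K$ and a reduced measure $\nu_j$ with state $U^j$, and set
\[
Z_{j+1}:=Z_j+\delta F(\nu_j).
\]
Let $d_j:=\|Z_j-U^j\|$ and $E:=\langle U_0,\mathbf 1\rangle$. By \eqref{eq:bounds} we have $\langle Z_j,\mathbf 1\rangle=E$ for all $j$, and therefore
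\[
\nu_j(\T\times G)\le E+Cd_j,\qquad\|F(\nu_j)\|^2\le C(E^2+d_j^2).
\]
Proposition \ref{pr:orth} yields
\[
d_{j+1}^2\le\|Z_j+\delta F(\nu_j)-U^j\|^2=d_j^2+\delta^2\|F(\nu_j)\|^2\le d_j^2+C\delta^2(E^2+d_j^2).
\]
Since $d_0=0$, it follows that $E^2+d_j^2\le(1+C\delta^2)^jE^2$. For $j\delta\le T$ we obtain
\[
d_j^2\le(e^{CT\delta}-1)E^2 ,
\]
and the masses of these $\nu_j$ are bounded independently of $\delta$.

Put $W^\delta_t:=\nu_j$ for $j\delta\le t<(j+1)\delta$. For such $t\le T$ and for $\Psi\in H$,
\[
W^\delta_t(\ell_\Psi)-\int_0^tW^\delta_r(f_\Psi)\,dr-\langle U_0,\Psi\rangle=\big\langle U^j-Z_j-(t-j\delta)F(\nu_j),\Psi\big\rangle=O(\sqrt\delta\,).
\]
For negative times we use the same construction with $-\delta$ in place of $\delta$, and the estimates are unchanged. We now regard $W^\delta_t$ as a periodic measure on $\R^N\times G$. Testing it with a compactly supported triple amounts to testing on $\T$ with the sum of the translates of that triple. Hence Proposition \ref{pr:comp} applies along a sequence $\delta\to0$.
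\end{proof}

\begin{Theorem}[\bf Global existence]\label{th:exist}
Let $2\le h\le N$. Let $U_0=(\rho_0,p_0,S_0)$, where $\rho_0$ is a positive Radon measure on $\R^N$, $p_0$ is an $\R^N$-valued Radon measure, and $S_0$ is an integral $(h-1)$-cycle. There exists a generalized membrane on $\R^{1+N}$ with state $U_0$ at time $0$ if and only if $U_0$ is subrelativistic. Every such membrane $W$ has the following properties.
\begin{itemize}
\item[(i)] $V_W$ is a stationary lorentzian $h$-varifold, and $U_t$ is subrelativistic for every $t\in\R$.
\item[(ii)] The measure $dt\otimes\|S_t\|$ is concentrated on a countably $h$-rectifiable subset of $\R^{1+N}$.
\item[(iii)] If $\rho_0$ is supported in $\overline{B_R}$, then $\rho_t$ is supported in $\overline{B_{R+|t|}}$, and the total energy, momentum and angular momentum are conserved.
\end{itemize}
\end{Theorem}

\begin{proof}
The necessity of the condition and (i) follow from Lemma \ref{le:states}.

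Suppose that $U_0$ is subrelativistic, so that $U_0=U(\nu)$ for some $\nu$. By (A2) there are radii $R_j\to\infty$ and integral $k$-currents $S_j'$, supported in $\partial B_{R_j}$, such that $S_0\rest B_{R_j}+S_j'$ is a cycle. Let $\nu_j'$ be the lift of $\|S_j'\|$ with $w=0$ and with $\beta$ equal to the orientation of $S_j'$. The state of $\nu\rest(B_{R_j}\times G)+\nu_j'$ is subrelativistic, is supported in $\overline{B_{R_j}}$, and agrees with $U_0$ in $B_{R_j}$. Extend it periodically with period $4R_j$, and let $W^j$ be given by Proposition \ref{pr:per}. By \eqref{eq:cone},
\[
\rho^j_t(B_R)\le\rho_0(B_{2R})\qquad\text{if }|t|\le R\text{ and }R_j>2R .
\]
Proposition \ref{pr:comp} now provides a generalized membrane with state $U_0$ at time $0$.

To prove (ii), note that $J_W$ is locally normal. By the definitions of $\xi$ and $S_t$, its slice by the time function at almost every level $t$ is $S_t$. Let $x^I$ be one of the coordinate projections of $\R^N$ onto $\R^k$. By (A3), almost every slice of $J_W$ by the map $(t,x^I)$ is a slice of some $S_t$ by $x^I$, and is purely atomic. By (A4), almost all of these slices are concentrated on one countably $h$-rectifiable set $\Gamma_I$. By (A3) again, $dt\otimes\|S_t\rest dx^I\|$ is concentrated on $\Gamma_I$. Since $\|S_t\|\le\sum_I\|S_t\rest dx^I\|$, the union of the sets $\Gamma_I$ has the required property.

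The first assertion in (iii) follows from \eqref{eq:cone}. The second is then \cite[Theorem 8.7]{BNO}, which states that these quantities are conserved by any stationary lorentzian varifold whose support is bounded in space on the time interval considered.
\end{proof}

\section{Weak-strong uniqueness}\label{sec:unique}

Let $0<T<R$, and consider the truncated cone
\[
\Delta:=\{(t,x):\ 0\le t\le T,\ |x-x_0|\le R-t\}.
\]
In this section $\Sigma$ is a smooth oriented timelike $h$-dimensional submanifold without boundary, which satisfies \eqref{eq:min}. We assume that it is embedded and relatively closed in an open neighbourhood of $\Delta$. Let $\widehat\Sigma\subset\R^{1+N}\times G$ be the graph of its Gauss map, and put
\[
\varrho(z,w,\beta):=\min\big\{1,\dist\big((z,w,\beta),\widehat\Sigma\big)\big\},
\]
where the distance is euclidean. Constants depend only on $\Sigma$ and $\Delta$.

\subsection{A test triple adapted to $\Sigma$}

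Let $d(z)$ be the euclidean distance of $z$ from $\Sigma$. Choose $r>0$ and a bounded open neighbourhood $O$ of $\Delta$ such that the nearest point projection $\pi$ onto $\Sigma$ is smooth near the closure of $O\cap\{d<2r\}$. There we put
\[
(\tilde w,\tilde\beta):=(w_\Sigma,\beta_\Sigma)\circ\pi,\qquad\tilde\xi:=\xi(\tilde w,\tilde\beta).
\]
By compactness, $|\tilde\beta|$ is bounded away from zero.

Let $\chi:O\to[0,1]$ be a smooth function of $d^2$ which vanishes for $d\ge r$, and such that $1-\chi$ is comparable to $\min\{1,d^2\}$. Let $\chi_1:O\to[0,1]$ be smooth, equal to $1$ for $d\le r$ and to $0$ for $d\ge3r/2$. We define on $O$
\[
\Psi:=(1,v,\omega),\qquad v:=\chi_1\tilde w,\qquad\omega:=\chi\tilde\beta,\qquad Y:=e_0+v .
\]
Then $\sup|v|<1$, and at each point $\omega$ is simple, $\iota_v\omega=0$ and $|\omega|^2\le1-|v|^2$. On $G$ we have
\[
2\ell_\Psi=|w-v|^2+|\beta-\omega|^2+\big(1-|v|^2-|\omega|^2\big).
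\]
The last term equals $(1-\chi^2)|\tilde\beta|^2$ where $d\le r$, and it is bounded below elsewhere. Since $(\tilde w,\tilde\beta)$ is Lipschitz, we obtain
\begin{equation}\label{eq:coerc}
C^{-1}\varrho^2\le\ell_\Psi\le C\varrho^2\qquad\text{on }\Delta\times G .
\end{equation}

\begin{Lemma}[\bf Quadratic error]\label{le:quad}
We have $|g_\Psi|\le C\varrho^2$ on $\Delta\times G$.
\end{Lemma}

\begin{proof}
Since $g_\Psi$ is bounded, it is enough to consider points where $\varrho$ is small. We may therefore work in $O':=O\cap\{d<r\}$, where $v=\tilde w$.

For $h$-vectors with $(\xi,\xi)<0$ let $\mathcal A(\xi):=\sqrt{-(\xi,\xi)}$. The differential of $\mathcal A$ at $\tilde\xi(z)$ is the $h$-covector
\[
\Theta_0(z):=|\tilde\beta|^{-2}(dt-\tilde w\cdot dx)\wedge\tilde\beta .
\]
Put $\Theta:=\chi\Theta_0$. Since $\iota_{\tilde w}\tilde\beta=0$ and $1-|\tilde w|^2=|\tilde\beta|^2$, we have $\iota_Y\Theta=\omega$.

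By homogeneity, the function $\mathcal A(\xi)-\langle\Theta_0(z),\xi\rangle$ and its derivative in $\xi$ vanish at all points $(z,\lambda\tilde\xi(z))$ with $z\in O'$ and $\lambda>0$. Differentiating the first of these identities in $z$, we see that its derivative in $z$ vanishes there too. On $\Sigma$ we have $\chi=1$ and $d\chi=0$. Hence the function
\[
\D(z,\xi):=\mathcal A(\xi)-\langle\Theta(z),\xi\rangle
\]
vanishes, together with its differential, on the manifold
\[
\mathcal Z:=\{(z,\lambda\tilde\xi(z)):\ z\in\Sigma\cap O',\ \lambda>0\}.
\]

The flow of a smooth vector field $X$ on $O'$ acts on $h$-vectors through its differential. Let $\widehat X$ be the generator of this action on $O'\times\Lambda_h\R^{1+N}$. At $\xi=\xi(w,\beta)$ with $\beta\ne0$, the variation of the area element is $\widehat X\mathcal A=\mathcal A\tr(P\,dX)=\tr(Q\,dX)$. By Cartan's formula,
\begin{equation}\label{eq:XD}
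\widehat X\D=\tr(Q\,dX)-\langle d(\iota_X\Theta),\xi\rangle-\langle d\Theta,X\wedge\xi\rangle .
\end{equation}

Take first $X$ with compact support, and integrate \eqref{eq:XD} with respect to $W_\Sigma$. The left hand side vanishes on $\mathcal Z$. The first two terms on the right have zero integral, by \eqref{eq:min} and by Stokes' theorem. As $X$ is arbitrary,
\begin{equation}\label{eq:dTheta}
\langle d\Theta(z),y\wedge\tilde\xi(z)\rangle=0,\qquad z\in\Sigma\cap O',\quad y\in\R^{1+N}.
\end{equation}

Now take $X=Y$. We have $Y\wedge\xi=(v-w)\wedge\xi$, so \eqref{eq:g} and \eqref{eq:XD} give
\[
g_\Psi=\widehat Y\D+\langle d\Theta,(v-w)\wedge\xi\rangle .
\]
The field $Y$ is tangent to $\Sigma$, and hence $\widehat Y$ is tangent to $\mathcal Z$. Since $d\D=0$ on $\mathcal Z$, both $\widehat Y\D$ and its differential, which is the Lie derivative of $d\D$ along $\widehat Y$, vanish on $\mathcal Z$. By Taylor's formula, $|\widehat Y\D|\le C\varrho^2$. Finally $|v-w|\le C\varrho$, and $(z,\xi)$ lies within $C\varrho$ of a point $(z',\tilde\xi(z'))$ with $z'\in\Sigma\cap O'$. By \eqref{eq:dTheta}, the second term is also bounded by $C\varrho^2$.
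\end{proof}

The next lemma allows us to localize in the cone.

\begin{Lemma}[\bf Causality of the relative energy]\label{le:causal}
Let $\phi\in C^1(O)$ satisfy $\partial_t\phi\le-|\nabla\phi|$. Then $g_{\phi\Psi}\le\phi\,g_\Psi$ on $O\times G$.
\end{Lemma}

\begin{proof}
Put $\vartheta:=-d\phi$. By \eqref{eq:g},
\[
\phi\,g_\Psi-g_{\phi\Psi}=\vartheta(QY)-\langle\vartheta\wedge\omega,\xi\rangle .
\]
We show that this is nonnegative for every covector $\vartheta=-(n,\cdot)$ with $n$ in the closed future cone. By continuity we may assume that $n$ is timelike and $\beta\ne0$.

Choose a lorentzian orthonormal basis $E_0,\dots,E_k$ of the plane of $\xi$, with $E_0$ future directed and parallel to the timelike vector $Pn$. Then $\lambda:=\vartheta(E_0)>0$, and $\vartheta(E_i)=0$ for $i\ge1$. Put
\[
s_i:=(Y,E_i),\qquad\mu^2:=-(Y,Y)=1-|v|^2 ,
\]
and note that $s_0<0$. We have
\[
\vartheta(QY)=\lambda|\beta|^2|s_0|,\qquad|\langle\vartheta\wedge\omega,\xi\rangle|=\lambda|\beta|^2\,|(\omega,E_1\wedge\dots\wedge E_k)| .
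\]
The lorentzian orthogonal complement of $Y$ is a euclidean space which contains the plane of $\omega$. The projections of $E_1,\dots,E_k$ onto it are $E_i+\mu^{-2}s_iY$, and their Gram matrix is $(\delta_{ij}+\mu^{-2}s_is_j)$. Since $|\omega|\le\mu$, it follows that
\[
(\omega,E_1\wedge\dots\wedge E_k)^2\le\mu^2\Big(1+\mu^{-2}\sum_{i=1}^ks_i^2\Big)=\mu^2+\sum_{i=1}^ks_i^2 .
\]
On the other hand $Y-PY$ is spacelike or zero, and so
\[
-\mu^2=(Y,Y)\ge(PY,PY)=-s_0^2+\sum_{i=1}^ks_i^2 .
\]
Thus $|(\omega,E_1\wedge\dots\wedge E_k)|\le|s_0|$, as required.
\end{proof}

\subsection{Uniqueness in light cones}

\begin{Theorem}[\bf Stability and weak-strong uniqueness]\label{th:unique}
Let $\Sigma$ and $\Delta$ be as above, and let $W$ be any closed stationary varifold. Then
\begin{equation}\label{eq:stab}
\int_{B_{R-t}(x_0)\times G}\varrho^2\,dW_t\le C\int_{B_R(x_0)\times G}\varrho^2\,dW_0,\qquad0\le t\le T .
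\end{equation}
If, for a constant $\theta\ge0$, the states of $W$ and of $\theta W_\Sigma$ at time $0$ agree in $B_R(x_0)$, then $W=\theta W_\Sigma$ over the interior of $\Delta$.
\end{Theorem}

\begin{proof}
We apply \eqref{eq:evolt} to $\phi_n\Psi$, with $\phi_n$ as in \eqref{eq:phin}. By Lemmas \ref{le:quad} and \ref{le:causal} and by \eqref{eq:coerc},
\[
W_t(\phi_n\ell_\Psi)\le W_0(\phi_n\ell_\Psi)+C\int_0^tW_s(\phi_n\ell_\Psi)\,ds,\qquad0\le t\le T .
\]
Gronwall's lemma and the limit $n\to\infty$ give
\begin{equation}\label{eq:gron}
\int_{B_{R-t}(x_0)\times G}\ell_\Psi\,dW_t\le e^{Ct}\int_{B_R(x_0)\times G}\ell_\Psi\,dW_0 .
\end{equation}
Together with \eqref{eq:coerc}, this proves \eqref{eq:stab}.

The right hand side of \eqref{eq:gron} depends only on the initial state in $B_R(x_0)$, and it vanishes for $\theta W_\Sigma$. Under the last hypothesis, $W$ is therefore concentrated on $\widehat\Sigma$ over the interior of $\Delta$. In particular $w=v(z)$ there, and it remains only to identify $\rho_t$.

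Fix $t_1\in(0,T]$ and $\phi_1\in C^\infty_c(B_{R-t_1}(x_0))$. Solve $\partial_t\phi+v\cdot\nabla\phi=0$ backward in time, with $\phi(t_1,\cdot)=\phi_1$. Since $|v|<1$, the support of $\phi(t,\cdot)$ stays in $B_{R-t}(x_0)$ for $0\le t\le t_1$. Formula \eqref{eq:evolt} for the triple $(\phi,0,0)$ gives $\rho_{t_1}(\phi_1)=\rho_0(\phi(0,\cdot))$. The same identity holds for $\theta W_\Sigma$. Hence the two energy measures coincide in the interior of $\Delta$, and so do their lifts to $\widehat\Sigma$.
\end{proof}

\begin{Corollary}[\bf Continuation past singularities]
Let $I$ be an open interval containing $0$. Let $\Sigma$ be a smooth oriented timelike minimal submanifold without boundary, properly embedded in $I\times\R^N$. Then there is a generalized membrane on $\R^{1+N}$ with the same state as $\Sigma$ at time $0$. Every closed stationary varifold with this state equals $W_\Sigma$ over $I\times\R^N$.
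\end{Corollary}

\begin{proof}
Apply Theorem \ref{th:exist}, and then Theorem \ref{th:unique} with $R$ arbitrarily large, in both directions of time.
\end{proof}

\section{Examples: closed and broken strings}\label{sec:ex}

In this section $h=2$, so that $\beta$ is a vector.

\begin{Example}[\bf Closed strings]\label{ex:strings}
Let $c_\pm:\R\to\R^N$ be Lipschitz and $L$-periodic, with $|c_\pm'|=1$ almost everywhere, and let
\begin{equation}\label{eq:dal}
\gamma(t,u):=\tfrac12\big(c_+(u+t)+c_-(u-t)\big).
\end{equation}
Then $(\gamma_t,\gamma_u)\in G$ almost everywhere. Let $W^\gamma_t$ be the image of the Lebesgue measure on $[0,L)$ under $u\mapsto(\gamma,\gamma_t,\gamma_u)$. Its current is the image of a circle under a Lipschitz map, and so it is an integral cycle.

For smooth periodic $c_\pm$, with no constraint on $|c_\pm'|$, the wave equation and an integration by parts give
\begin{multline*}
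\frac d{dt}\int_0^L\big(a(\gamma)-v(\gamma)\cdot\gamma_t-\omega(\gamma)\cdot\gamma_u\big)\,du\\
=\int_0^L\big(\gamma_t\cdot\nabla a-\gamma_t\cdot Dv\,\gamma_t+\gamma_u\cdot Dv\,\gamma_u-\langle d\omega,\gamma_t\wedge\gamma_u\rangle\big)\,du .
\end{multline*}
By mollification, the integrated form of this identity holds for Lipschitz $c_\pm$, and under our constraint it is \eqref{eq:evol}. Thus $W^\gamma$ is a generalized membrane.

If $\gamma$ is a relativistic string in the sense of \cite{BNO}, then $V_{W^\gamma}$ is the varifold of \cite[Theorem 9.6]{BNO}. The varifolds associated with subrelativistic strings in \cite[Theorem 9.10]{BNO} are limits of sequences $V_{W^{\gamma_j}}$ of energy $L$. Along a subsequence the initial states converge. By Proposition \ref{pr:comp}, each of these limits is therefore $V_W$ for a generalized membrane $W$.
\end{Example}

\begin{Example}[\bf Failure of uniqueness with multiplicity one]\label{ex:break}
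Let $N=2$ and $\mathbf e(s):=(\cos s,\sin s)$. The choice $c_\pm=\mathbf e$ in \eqref{eq:dal} gives the pulsating circle
\[
\gamma^0(t,u)=\cos t\;\mathbf e(u),
\]
which is a smooth embedded solution of \eqref{eq:min} for $|t|<\pi/2$. We construct \emph{a stationary rectifiable varifold of multiplicity one which agrees with this solution for $t<0$, but not for $0<t<\pi/2$}.

Let $c$ be the $4\pi$-periodic map such that $c(s)=\mathbf e(|s|)$ for $|s|\le2\pi$. Let $\gamma$ be given by \eqref{eq:dal} with $c_\pm=c$. Since $c$ is even and $4\pi$-periodic,
\begin{equation}\label{eq:sym}
\gamma(t,-u)=\gamma(t,u)=\gamma(2\pi-t,2\pi-u).
\end{equation}
Let $W'_t$ be the image of the Lebesgue measure on $[0,2\pi]$ under $(\gamma,\gamma_t,\gamma_u)$. By \eqref{eq:sym}, $W^\gamma_t$ is the sum of $W_t'$ and of its image under $\beta\mapsto-\beta$. Hence $W'_t$ satisfies \eqref{eq:evol} for all triples with $\omega=0$.

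At $t=0$ and at $t=2\pi$, the curve $\gamma(t,\cdot)$, restricted to $[0,2\pi]$, runs once around the unit circle with unit speed, and $\gamma_t=0$. Its energy and momentum measures at these two times are therefore those of $\gamma^0$. Define
\[
W_t:=W_t'\quad\text{for }0<t<2\pi,\qquad W_t:=W^{\gamma^0}_t\quad\text{otherwise}.
\]
Then \eqref{eq:evol} holds for all $t$ whenever $\omega=0$. By \eqref{eq:g}, the varifold $V:=V_W$ is stationary.

For $0<t<\pi$ the addition formulas give
\[
\gamma(t,u)=\begin{cases}
\cos u\;\mathbf e(t),&0\le u\le t,\\
\cos t\;\mathbf e(u),&t\le u\le2\pi-t,\\
\cos u\;\mathbf e(-t),&2\pi-t\le u\le2\pi .
\end{cases}
\]
The slice consists of a circular arc and two radial segments. If $t\ne\pi/2$, each of the three pieces is parametrized injectively, with $\gamma_u\ne0$ almost everywhere, and two different pieces meet in finitely many points. By \eqref{eq:sym}, the same holds for $\pi<t<2\pi$ with $t\ne3\pi/2$. Thus for almost every $t$ the energy measure is $|\gamma_u|^{-1}\mathcal H^1$ on the slice, as in \eqref{eq:WS}. This means that $V$ is rectifiable and has multiplicity one. It has no null part, so it is even proper in the terminology of \cite{BNO}.

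For $0<t<\pi/2$ the slice contains the two segments, which reach the unit circle, whereas $\gamma^0(t,\cdot)$ is the circle of radius $\cos t$. The string has broken at the point $(1,0)$, and its free ends $\mathbf e(\pm t)$ move at the speed of light. These ends contribute nothing to the first variation, but they form the boundary of $J_W$. The hypothesis $\partial J_W=0$ in Theorem \ref{th:unique} therefore cannot be dropped.
\end{Example}

\section{Appendix: integral currents}

We have used the following facts.
\begin{itemize}
\item[(A1)] A weak limit of integral cycles with locally equibounded masses is an integral cycle \cite[4.2.16]{Fe}. The image of an integral cycle under a $C^1$ diffeomorphism is an integral cycle \cite[4.1.30]{Fe}. Both statements are local, so they also hold on a torus.

\item[(A2)] Let $S$ be an integral $k$-cycle in $\R^N$, with $1\le k\le N-1$. For almost every $R$, the current $\partial(S\rest B_R)$ is an integral $(k-1)$-cycle in $\partial B_R$ \cite[4.3.6]{Fe}, of total multiplicity zero if $k=1$. The reduced homology of the sphere vanishes in degree $k-1$, so this cycle bounds an integral current in $\partial B_R$ \cite[4.4.1]{Fe}.

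\item[(A3)] For a locally normal current, slicing by a pair of Lipschitz maps agrees almost everywhere with slicing by the first and then by the second. If $S$ is a locally integral $k$-current and $x^I$ is a coordinate projection onto $\R^k$, then almost every slice $\langle S,x^I,y\rangle$ is a locally finite sum of Dirac masses with integer weights, and
\[
\|S\rest dx^I\|=\int_{\R^k}\|\langle S,x^I,y\rangle\|\,dy .
\]
See \cite[4.3.2, 4.3.5, 4.3.6]{Fe}.

\item[(A4)] Let $J$ be a normal $h$-current in $\R^n$, and let $\pi:\R^n\to\R^h$ be Lipschitz. There is a countably $h$-rectifiable set which, for almost every $y\in\R^h$, contains all the atoms of $\langle J,\pi,y\rangle$ \cite[Section 7]{AK}. Multiplying by cutoff functions, one obtains the same statement for locally normal currents.
\end{itemize}

\end{document}
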